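# Depletion and re-entrant enhancement of scalar transport by colored noise in a cellular flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of the noise correlation time $\tau$ on the effective diffusivity $D^E$ is determined for the steady cellular ("BC") flow. We prove matching upper and lower bounds, uniform in $\tau$ and in the bare diffusivity $D$, and find the exact asymptotics for large $\tau$. For small $D$ the interference is destructive over a wide window, where it divides $D^E$ by a factor of order up to $\sqrt{\log(1/D)}$. It turns constructive at $\tau\simeq K_c\log^2(1/D)$, where $K_c$ is given by a variational problem and lies between 1.15 and 2.23. The large-$\tau$ law $\tau/\log^2(\tau/D)$ proposed earlier is replaced by $\sqrt{D\tau}/\log(\tau/D)$.

Whether small-scale fluctuations help or hinder the spreading of a scalar is a basic question of transport theory. At scales much larger than the period of an incompressible flow, the mean concentration diffuses. The question is then one about the effective diffusivity, $D^E=\lim_{t\to\infty}\langle[x(t)-x(0)]^2\rangle/2t$.

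A model used both for ocean tracers and for self-propelled particles is
$$\dot{\mathbf r}=\mathbf U(\mathbf r)+\mathbf u(t),\qquad \langle u_i(t)u_j(t')\rangle=\frac D\tau\,\delta_{ij}\,e^{-|t-t'|/\tau},\tag{1}$$
where $\mathbf r=(x,y)$ and $\mathbf u$ is a centered stationary Gaussian process. Following Mazzino and Castiglione [1], the interference is called constructive or destructive according to the sign of
$$I_\tau=D^E(D,\tau)-D^E(D,0).\tag{2}$$

Refs. [2,3] found $I_\tau>0$ to first order in $\tau$. Ref. [1] showed that $I_\tau$ can be negative in a random parallel flow whose time correlation imitates recirculation. That effect is a correction of order $D$, and it persists as $\tau\to\infty$. The cellular flow which motivated the model was regarded there as accessible only numerically, and it was later simulated in [4,5]. Caprini *et al.* [5] observed a minimum of $D^E$ near the turnover time, followed by growth. For the growth they proposed, heuristically, $D^E\propto\tau/\log^2(\mathrm{const}\cdot\tau/D)$.

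In this Letter we treat the cellular flow itself,
$$\mathbf U=(\partial_y\psi,-\partial_x\psi),\qquad\psi=\sin x\sin y.\tag{3}$$
This is the flow $U(\cos Y,\cos X)$ of [1] in the coordinates $x=(X+Y+\pi)/2$, $y=(Y-X)/2$, with $D=D^e/2U$ and $\tau=U\tau_u$. For white noise it is known [6–10] that, as $D\to0$,
$$D^E(D,0)=(2\nu+o(1))\sqrt D,\qquad \nu=\sqrt{\frac2\pi}\sum_{n\ge0}\frac{(-1)^n}{\sqrt{2n+1}}=0.5327\ldots\tag{4}$$
Put
$$\sigma=\sqrt{D/\tau},\qquad T=\log(1/\sigma),\qquad\delta=\sqrt{D/(1+\tau)}.$$
The sign $\asymp$ means that the ratio of the two sides lies between positive absolute constants.

**Result 1.** *For all $D>0$ and $\tau>0$,*
$$D^E\asymp D+\delta+\frac{\delta\,\tau}{\log(2+1/\delta)}.\tag{5}$$

Let an overbar denote the average over a standard Gaussian vector $\eta\in\mathbb R^2$, and put $|\eta|_1=|\eta_1|+|\eta_2|$. Let $\mathcal G$ be the class of smooth functions $G(w,\eta)$ that equal some $G_0(\eta)$ for $w\le|\eta|_1$ and vanish for large positive $w$ and for large $|\eta|$. Define
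$$E(G)=\int_0^\infty\overline{|\nabla_\eta G|^2+2(\partial_wG)^2}\,dw,\qquad C_*=\frac\pi2\sup_{G\in\mathcal G}\frac{(\overline{\eta_1G_0})^2}{E(G)}.\tag{6}$$

**Result 2.** *If $\sigma\to0$ and $\tau/T\to\infty$, then*
$$D^E=(C_*+o(1))\frac{\sigma\tau}T=(2C_*+o(1))\frac{\sqrt{D\tau}}{\log(\tau/D)}.\tag{7}$$
*Moreover, $0.357<C_*<0.495$.*

**Result 3.** *Let $\Lambda=\log(1/D)$ and $K_c=(\nu/C_*)^2$, so that $1.15<K_c<2.23$. There is an absolute constant $\tau_0$ such that, for every $\varepsilon>0$ and all small enough $D$,*
$$I_\tau<0\ \text{ when }\ \tau_0\le\tau\le(K_c-\varepsilon)\Lambda^2,\qquad I_\tau>0\ \text{ when }\ \tau\ge(K_c+\varepsilon)\Lambda^2.\tag{8}$$
*Furthermore, $\inf_\tau D^E(D,\tau)/D^E(D,0)\asymp\Lambda^{-1/2}$, and this order is reached only for $\tau\asymp\Lambda$.*

The mechanism can be seen from a heuristic argument, which the proofs do not use. A particle near a cell boundary runs along each side in a time of order one and then waits a time $T$ near a saddle. If $1\ll\tau\ll T$, it receives independent kicks of size $\sigma$ across the streamlines. The exchange layer then has width $\sigma$ instead of $\sqrt D$, and $D^E\sim\sigma$. If $\tau\gg T$, the noise acts as a weak mean flow and opens channels between the cells [11,12]. The channels fill a fraction $\sigma T$ of the plane and carry particles at speed $1/T$ for a time $\tau$, so $D^E\sim\sigma T\cdot\tau/T^2$. The estimate of [5] is this one without the area fraction.

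The proofs start from two variational inequalities, of the kind used in [9,13]. Write $\mathbf u=\sigma\eta$ and $\mathbf V=\mathbf U+\sigma\eta$. The process $(\mathbf r,\eta)$ has generator $A-N/\tau$, where
$$A=\mathbf V\cdot\nabla_{\mathbf r},\qquad N=-\Delta_\eta+\eta\cdot\nabla_\eta.$$
From now on, brackets and norms refer to its invariant law, which is uniform on the torus of side $2\pi$ and Gaussian in $\eta$. If $\bar q=0$, set $\|q\|_{-1}^2=\langle qN^{-1}q\rangle\le\|q\|^2$.

Call a smooth $f(\mathbf r,\eta)$, of polynomial growth in $\eta$, *admissible of slope* $b\in\{0,1\}$ if $f-bx$ is periodic and $\overline{Af}=0$. For admissible $f_0$ and $f_1$ of slopes 0 and 1,
$$\frac{\langle V_1f_0\rangle^2}{B(f_0)}\le D^E\le B(f_1),\qquad B(f)=\frac1\tau\|\nabla_\eta f\|^2+\tau\|Af\|_{-1}^2.\tag{9}$$

To see this, note that the process and its time reversal satisfy Hörmander's condition, are controllable, and have the Lyapunov function $1+|\eta|^2$. They are therefore exponentially ergodic [14]. So the cell problems $A\chi^\pm+V_1=\pm N\chi^\pm/\tau$ have periodic solutions, and
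$$D^E=\pm\langle V_1\chi^\pm\rangle=[\chi^\pm,\chi^\pm],\qquad [f,g]=\tau^{-1}\langle\nabla_\eta f\cdot\nabla_\eta g\rangle.$$
Put $\chi_s=\chi^++\chi^-$ and $\chi_a=\chi^+-\chi^-$. Testing the cell problems against $f_0$ and $f_1-x$ gives
$$2\langle V_1f_0\rangle=\langle\chi_sAf_0\rangle+[f_0,\chi_a],\qquad 2D^E=\langle\chi_aAf_1\rangle+[f_1,\chi_s].$$
Since $[\chi_s,\chi_s]+[\chi_a,\chi_a]=4D^E$, the Cauchy–Schwarz inequality gives (9).

The choices $f_0=\eta_1$ and $f_1=x+\eta\cdot\nabla U_1/2\sigma$ yield
$$D\le D^E\le C\,[D+(1+\tau)^2/D].$$
This proves (5) when $\delta$ is bounded below. We may therefore assume that $\delta$ is small.

Some geometry is needed. The saddles $p\in\pi\mathbb Z^2$ are joined by edges $e$, which bound square cells $Q$. Let $s_Q$ be the sign of $\psi$ in $Q$. With $\eta\times\mathbf r=\eta_1y-\eta_2x$, define for any point $p$
$$z_p=\psi/\sigma+\eta\times(\mathbf r-p).$$
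Then $\mathbf V=\sigma(\partial_yz_p,-\partial_xz_p)$, so $Az_p=0$. We use three elementary facts about the layer $|\psi|\le t$, for small $t$:

- Its area in each quarter of a cell has $t$-derivative $\log(1/t)+O(1)$.
- Its part at distance at least $d$ from the saddles has area $O(t\log(2/d))$, for $d\le1$.
- The integral over it of the distance to the nearest saddle is $O(t)$.

Our first trial functions are exact first integrals. In a cell $Q$ with center $o$, put $w=(2/\pi)s_Qz_o$. For each corner $p$ of $Q$,
$$w=(2/\pi)s_Qz_p+\mathbf n_p\cdot\eta,\tag{10}$$
where $\mathbf n_p$ runs over the four vectors $(\pm1,\pm1)$. On $\partial Q$ we have $w\le|\eta|_1$. Hence, for $G\in\mathcal G$, the function equal to $G(w,\eta)$ in every cell is a smooth periodic $f_0$ with $Af_0=0$. In each cell, $V_1(f_0-G_0)$ is the $y$-derivative of a function vanishing on $\partial Q$. Thus $\langle V_1f_0\rangle=\sigma\,\overline{\eta_1G_0}$.

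Splitting the integrals at $w=|\eta|_1$ gives the identity
$$\sum_{\mathbf n}\overline{\int_{\mathbf n\cdot\eta}^\infty|\nabla_\eta G+\mathbf n\,\partial_wG|^2\,dw}=4E(G).\tag{11}$$
By the first and third area facts, $\|\nabla_\eta f_0\|^2=(2/\pi)\sigma TE(G)+O(\sigma)$. So (9) gives, uniformly in $\tau$,
$$D^E\ge(C_*-o(1))\,\sigma\tau/T\qquad(\sigma\to0).\tag{12}$$

The remaining trial functions are conserved along the edges and change slowly near the saddles. A *half-edge* $(p,e)$ is an edge together with one of its ends; the torus has sixteen. A *pattern* of slope $b$ assigns to each half-edge two smooth functions $g_{pe}(z,\eta)$ and $a_{pe}(z,\eta)$. They will be used in the middle of the edge and near the saddle, respectively. They increase by $2\pi b$ under translation by $(2\pi,0)$ and are unchanged under translation by $(0,2\pi)$. For some $R,z_0>0$ they satisfy:

1. $g_{pe}(z_p,\eta)=g_{p'e}(z_{p'},\eta)$ for the two ends $p,p'$ of each edge.
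2. If $(p,e)$ and $(p,e')$ border the same cell $Q$, then $a_{pe}=a_{pe'}$ for $s_Qz\ge-z_0$.
3. $\bar g_{pe}(z)=\bar a_{pe}(z)$ for every $z$.
4. Each cell carries a constant $m_Q$. On half-edges bordering $Q$, both functions equal $m_Q$ for $s_Qz\ge R(1+|\eta|)$. All derivatives are $O(e^{R|\eta|})$.

The *jump* of a pattern is $J=g-a$. Its norm is defined by
$$|J|^2=\sum_{(p,e)}\int\overline{J_{pe}N^{-1}J_{pe}}\,dz,$$
with the sum taken over the torus. Below, $\gamma$ is the standard normal density, and $\beta\in C_c^\infty(0,\infty)$ has integral one.

**Lemma 1.** *Suppose the $a_{pe}$ are independent of $\eta$ and meet the requirements that concern them alone. If*
$$\int(a_{pe}-a_{p'e})\,dz=0\quad\text{on every edge},\tag{13}$$
*then they can be completed to a pattern.*

*Proof.* Take $p'=p+(\pi,0)$, so that $z_{p'}=z_p+\pi\eta_2$; vertical edges are alike. Set
$$\rho(z)=a_{p'e}(z)-\overline{a_{pe}(z-\pi\eta_2)},\qquad g_{pe}(z,\eta)=a_{pe}(z)+\frac{\pi\beta(z)\rho(z+\pi\eta_2)}{\gamma(\eta_2)},$$
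and define $g_{p'e}$ by condition 1. By (13), $\int\rho=0$, so $\bar g_{pe}=a_{pe}$. Also $\bar g_{p'e}=\overline{a_{pe}(z-\pi\eta_2)}+\rho=a_{p'e}$. Finally, $\rho$ and its derivatives are $O(e^{-z^2/2\pi^2+C|z|})$, which gives condition 4. ∎

Two such patterns will be used. Each is specified on the half-line $s_Qz>0$, for each cell $Q$ bordering $(p,e)$.

- The *label pattern* has slope 1. Here $m_Q$ is the abscissa of the center of $Q$, and $a_{pe}=m_Q+(p_1-m_Q)\varphi(z)$. The function $\varphi$ is smooth, even and compactly supported, equals 1 near 0, and has integral zero.
- The *flux pattern* has slope 0. Here $m_Q=0$ and $a_{pe}=\pm\beta(|z|)$, with the sign of $U_1$ on the horizontal side of $Q$ that ends at $p$. Then $\int a_{pe}\,dz$ is $2\,\mathrm{sgn}\,U_1$ on horizontal edges and 0 on vertical ones.

Both satisfy (13).

**Lemma 2.** *Fix a pattern and $0<\varepsilon\le1/4$. For small $\sigma$ and $1\le\ell\le(\frac12-\varepsilon)T$, there is an admissible $f$ of the same slope with*
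$$\|\nabla_\eta f\|^2\le C\sigma T,\qquad \|Af\|_{-1}^2\le\frac{\sigma}{4\pi^2\ell}\Big[(1+\varepsilon)|J|^2+C\ell^{-1/2}\Big].\tag{14}$$
*If $a$ is independent of $\eta$, then $\|\nabla_\eta f\|^2\le C\sigma\ell$. For the flux pattern, $\langle V_1f\rangle=(2/\pi+o(1))\sigma$.*

*Proof.* Call a term negligible if it is $O(e^{-cT^2})$. It stays so when multiplied by powers of $1/\sigma$.

Tile the plane by triangles, one for each half-edge. By symmetry it suffices to describe the triangle $|y|\le x\le\pi/2$ at $p=0$. Choose a smooth $Z$, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$, with $\int Z'^2\le1+\varepsilon$. Put
$$\zeta(x)=Z\big(\ell^{-1}\log(1/x)\big),\qquad F=a_{pe}(z_p,\eta)+\zeta(x)J_{pe}(z_p,\eta).$$

For $|\eta|\le2T$ these pieces join smoothly. Across $x=\pi/2$ this is condition 1. On a diagonal side, if $|\psi|>C\sigma T$, both pieces equal $m_Q$. Otherwise $x=O(\sqrt{\sigma T})$, so $\zeta=0$ and $z_p-\psi/\sigma=o(1)$, and condition 2 applies.

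We have $AF=V_1\zeta'J(z_p,\eta)$, whose mean over $\eta$ must be removed. Put $h=\psi/\sigma$ and
$$\Gamma(z,\eta)=\int_0^zJ(z',\eta)\,dz',\qquad \Phi(h,x,y)=\overline{\Gamma(h+\eta\times\mathbf r,\eta)},\qquad W=-\zeta'(x)\Phi.$$
Condition 3 gives $\bar\Gamma=0$, hence $\Phi(h,0,0)=0$. By condition 4, $\Gamma(h+\eta\times\mathbf r,\eta)-\Gamma(h,\eta)$ vanishes unless $|h|\le C(1+|\eta|)$. So $\Phi$ and its derivatives are $O(e^{-ch^2})$. Since $V_1=\sigma\partial_yz_p$,
$$\overline{AF}=\sigma\zeta'\frac{d\Phi}{dy}=-\overline{A(\eta_2W)}.$$

Now cut $W$ off smoothly over $T\le|h|\le2T$, and change $F$ smoothly into $bx$ over $T\le|\eta|\le2T$. Call the resulting global function $\tilde f=F+\eta_2W$. The residual $\overline{A\tilde f}$ is negligible and has zero spatial mean. Solve $\sigma\Delta v=\overline{A\tilde f}$ on the torus and set $f=\tilde f-\eta\cdot\nabla v$. Then $f$ is admissible, and $\|v\|_{H^2}$ is negligible.

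We turn to the estimates. Where $\zeta'\ne0$ and $|h|\le CT$, we have $x\ge e^{-\ell}\ge\sigma^{1/2-\varepsilon}$. Therefore, for $|\eta|\le2T$,
$$|y|\le\sigma^\varepsilon x,\qquad V_1/x=1+O(x^2+\sigma^\varepsilon),\qquad V_2=O(\sigma^\varepsilon x),\qquad dx\,dy=\sigma\,dh\,\frac{dx}x\,\big(1+O(x^2+\sigma^\varepsilon)\big).$$
Also $x\zeta'=O(\ell^{-1})$ and $x(x\zeta')'=O(\ell^{-2})$. As $\Phi(h,0,0)=0$, both $W$ and $\partial_hW$ are $O(\ell^{-1}e^{-ch^2})$. Thus $\|W\|^2\le C\sigma/\ell$.

The gradient $\nabla_\eta F$ is $O(e^{C|\eta|})$ and is supported in $|\psi|\le C\sigma(1+|\eta|)$. If $a$ is independent of $\eta$, it carries an extra factor $x$ for $x\le e^{-\ell}$. The area facts now give both bounds on $\|\nabla_\eta f\|^2$.

For $Af$, regard $W$ as a function of $(h,x,y)$, so that
$$AW=V_1\partial_xW+V_2\partial_yW+(\eta\cdot\nabla\psi)\,\partial_hW.$$
Taylor expansion of $\Phi$ at $x=y=0$ gives
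$$x\,\partial_xW=-x(x\zeta')'\,\partial_x\Phi(h,0,0)+O\big(\ell^{-1}(x+|y|/x)e^{-ch^2}\big).$$
Also $|\nabla\psi|\le Cx$. It follows that $Af=M+M'$, where $M=x\zeta'(x)J(h,\eta)$. Up to negligible terms, $M'$ is bounded by $\ell^{-2}+\ell^{-1}(x+\sigma^\varepsilon)$ times a fixed function of $(h,\eta)$ that is square integrable for Lebesgue measure in $h$ and Gaussian measure in $\eta$. Hence
$$\|M'\|^2\le C\sigma\int_{e^{-\ell}}^1\big[\ell^{-4}+\ell^{-2}(x^2+\sigma^{2\varepsilon})\big]\frac{dx}x\le\frac{C\sigma}{\ell^2}.$$
Summing over the triangles,
$$\|M\|_{-1}^2=\frac{\sigma}{4\pi^2\ell}\Big[|J|^2\!\int Z'^2+O(\ell^{-1})\Big].$$
Since $\bar M=\bar M'=0$, this proves (14).

Finally, $\overline{\mathbf Vf}$ is divergence-free, so for slope 0 its flux can be computed at $1<x<2$. There $f=g_{pe}(z_p,\eta)$ up to negligible terms, and $V_1\,dy=\sigma\,dz_p$. For the flux pattern, each of the two horizontal edges per period carries the flux $2\sigma$. ∎

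Result 1 now follows. For $\tau\ge1$ we have $\delta\asymp\sigma$, and the claim is $D^E\asymp\sigma(1+\tau/T)$. Apply Lemma 2 with $\ell=\min(\tau,T/4)$ to the two patterns. In both cases
$$B(f)\le C\sigma(\ell/\tau+\tau/\ell)\le C\sigma(1+\tau/T).$$
By (9), the label pattern gives the upper bound, and the flux pattern gives $D^E\ge c\sigma$ for $\tau\le T$. For $\tau\ge T$ the lower bound is (12).

For $\tau\le1$ the claim is $D^E\asymp\sqrt D$, and a simpler construction suffices. Use the same $a_{pe}$, now with $h=\psi/\sqrt D$. Along the edge from $p=0$ to $p'=(\pi,0)$, set
$$f=a_{pe}(h)+\xi(x)H'(h)-\sqrt\tau\,\eta_2\,\xi'(x)H(h),\qquad H(h)=\int_{-\infty}^h(a_{p'e}-a_{pe})\,dz,$$
where $\xi$ rises smoothly from 0 to 1 on $[1,2]$. Treat the other edges alike. By (13), $H$ has compact support, and the pieces join smoothly as before. Direct differentiation gives $\overline{Af}=0$.

Both $\nabla_\eta f$ and $Af$ are supported in $|\psi|\le C\sqrt D$. There
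$$|\nabla_\eta f|\le C\sqrt\tau\,|\nabla\psi|,\qquad |Af|\le C\tau^{-1/2}(1+|\eta|^2)|\nabla\psi|.$$
Hence $B(f)\le C\sqrt D$. For the flux pattern $\langle V_1f\rangle=2\sqrt D/\pi$, so (9) completes the proof of (5).

To obtain the exact constant in (7), we optimize over patterns. The dual problem turns out to be the one in (6).

**Lemma 3.** *The infimum of $|J|^2$ over patterns of slope 1 is at most $2\pi^2C_*$.*

*Proof.* These jumps form an affine space containing the jump $J^1$ of the label pattern. Let $J^*$ be the element of least norm in its closure, and put $k=N^{-1}J^*$. Then $\bar k=0$, and $k$ is square integrable. Write
$$(k,J)=\sum\int\overline{kJ}\,dz,\qquad \mathcal N(k)=\sum\int\overline{|\nabla_\eta k|^2}\,dz.$$
By orthogonality, $(k,J)=0$ for every pattern of slope 0, and $(k,J^1)=\mathcal N(k)=|J^*|^2$. It is thus enough to show that
$$(k,J^1)^2\le2\pi^2C_*\,\mathcal N(k).\tag{15}$$

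*First, we derive conservation laws for $k$.* On an edge with $p'=p+(\pi,0)$, use the variables $z$, $z'=z+\pi\eta_2$ and $\eta_1$, and write $\mu=g_{pe}\gamma(\eta_1)\gamma(\eta_2)$. For any test function $n$, the choices $\mu=\partial_{\eta_1}n$ and $\mu=\partial_z\partial_{z'}n$, with $a=0$, give patterns. Hence there are locally square-integrable functions $\alpha$ such that
$$k_{pe}(z,\eta)+k_{p'e}(z',\eta)=-\alpha_{pe}(z)-\alpha_{p'e}(z').\tag{16}$$
The same holds on vertical edges.

Next take $g=0$, and let $a$ have zero mean and be supported at one corner of one cell $Q$. This shows that $k_{pe}+k_{pe'}=0$ for $s_Qz>0$, whenever $(p,e)$ and $(p,e')$ border $Q$.

Now let $a$ be independent of $\eta$, compactly supported in $z\ne0$, and subject to condition 2 and (13). It is completed to a pattern by the compactly supported choice
$$\mu=\pi\beta(\eta_1)\Big[a_{pe}(z)\beta(z')+\beta(z)a_{p'e}(z')-\beta(z)\beta(z')\!\int a_{pe}\Big].$$
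By (16), the functional $\sum\int\alpha_{pe}a_{pe}\,dz$ therefore vanishes whenever the eight constraints (13) hold. So it is a linear combination of those constraints. Adding opposite constants to $\alpha_{pe}$ and $\alpha_{p'e}$ preserves (16) and removes this combination. After doing so, $\alpha_{pe}+\alpha_{pe'}=0$ for $s_Qz>0$ as well.

Let $\omega_{pe}=1$ if the flow leaves $p$ along $e$, and $\omega_{pe}=-1$ otherwise. Put $\hat k=\omega(k+\alpha)$. We have shown that $\hat k$ takes equal values at the two ends of an edge. It also takes equal values on the two half-edges at a corner of $Q$ when $s_Qz>0$.

*Second, we identify $\hat k$.* Fix $\eta$ with $\eta_1/\eta_2$ irrational, and a generic level $\lambda$. Give each saddle of the plane the value $z=\lambda-\eta\times p$. Link the edges into paths by following, at each saddle, the cells whose sign is that of $z$. Then $\hat k$ is constant on each path.

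These paths bound the regions obtained by joining the positive cells at saddles with $z<0$, and the negative cells at saddles with $z>0$. A cell that is joined at no corner is surrounded by a closed path. By (10), this happens exactly when $w>|\eta|_1$.

All other positive cells form a single region. Indeed, from any of them one can move repeatedly in the diagonal direction that lowers $z$ most, and deep in the half-plane $z<0$ all positive cells are joined. The same holds for the negative cells. A path between these two regions separates them in the plane, so there is exactly one such path.

By periodicity, the value of $\hat k$ on this path is a measurable function of $\lambda$ with periods $2\pi\eta_1$ and $2\pi\eta_2$. It is therefore almost everywhere a constant $G_0(\eta)$. Thus, at the corners of $Q$, we have $\hat k=G_Q(w,\eta)$, with $w$ as in (10) and $G_Q=G_0$ for $w<|\eta|_1$.

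Each $(\nabla_\eta+\mathbf n\,\partial_w)G_Q$ is square integrable on the half-space $w>\mathbf n\cdot\eta$. Any point with $w>0$ lies in two such half-spaces whose vectors $\mathbf n$ differ in one component only. Subtracting the two derivatives controls $\partial_wG_Q$, so $G_Q\in H^1_{\rm loc}(w>0)$. Identity (11) then gives
$$\mathcal N(k)=4\pi\sum_QE(G_Q),\tag{17}$$
where the sum runs over the four cells of the torus.

*Third, we reduce to $G_Q\in\mathcal G$.* Each of the following operations keeps $G_0$ common to the four cells and changes $G_Q$ arbitrarily little in the seminorm $E^{1/2}$.

- Truncate the values of $G_Q$ at a large height.
- Multiply by $\theta(w/L)\,\theta(2|\eta|_1/L)$, where $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. The derivatives of this cutoff contribute $O(1/L)$.
- Multiply by a logarithmic cutoff that vanishes near $\eta=0$ and has small Dirichlet integral.
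- Extend by $G_0$ to $w<0$, translate slightly toward larger $w$, and mollify.

Since $\bar J^1=0$, the pairing $(k,J^1)$ ignores functions of $z$ alone and is continuous in $\mathcal N^{1/2}$. So it suffices to prove (15) for $k=\omega\hat k$ with all $G_Q\in\mathcal G$.

*Last, we compute the pairing.* The function $\hat k-G_0$ lives on the closed paths, around which the sum of $\omega J^1$ telescopes to zero. It remains to find $\sum\omega_{pe}\int J^1_{pe}\,dz$ at fixed $\eta$. Integrating over a large symmetric interval, the terms in $a$ cancel at each saddle.

By condition 1, an edge directed from $p$ to $p'$ contributes $-(m_+-m_-)\,\eta\times(p'-p)$, where $m_\pm$ are the labels of its positive and negative cells. This is 0 for horizontal edges and $\pi^2\eta_1$ for each of the four vertical ones. Hence $(k,J^1)=4\pi^2\,\overline{\eta_1G_0}$, and (6) and (17) give (15). ∎

Choose a pattern of slope 1 with $|J|^2\le2\pi^2C_*+\varepsilon$, and apply Lemma 2 with $\ell=(\frac12-\varepsilon)T$. By (9),
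$$D^E\le C_\varepsilon\frac{\sigma T}\tau+\big(C_*+O(\varepsilon)+o(1)\big)\frac{\sigma\tau}T.$$
The first term is of lower order when $\tau/T\to\infty$. Together with (12), this proves (7).

The constant can be bounded by hand. For $G\in\mathcal G$, integration by parts in $w$ and in $\eta_1$ gives
$$\overline{\eta_1G_0}=\int_0^\infty e^{-w/2}\;\overline{\tfrac12\partial_{\eta_1}G-\eta_1\partial_wG}\;dw.$$
Since $\partial_wG=0$ for $w<|\eta|_1$, the Cauchy–Schwarz inequality yields
$$C_*\le\frac\pi2\Big[\frac14+\frac12\,\overline{\eta_1^2e^{-|\eta|_1}}\Big]=\frac\pi8+\frac\pi4\,q\big(2q-\sqrt{2/\pi}\big)<0.495,$$
where $q=\sqrt e\,\mathrm{erfc}(1/\sqrt2)=0.52316\ldots$

In the other direction, take $G=\eta_1e^{-(w-|\eta|_1)_+/2}$, which can be approximated in $\mathcal G$ as above. It has $\overline{\eta_1G_0}=1$ and $E(G)=2+3\sqrt{2/\pi}$, so $C_*>0.357$. This completes Result 2.

We can now locate the crossover. Let $\mathcal R=D^E(D,\tau)/D^E(D,0)$, with $D$ small. By (4) and (5), $\mathcal R\asymp1$ for $\tau\le1$, and
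$$\mathcal R\asymp\frac1{\sqrt\tau}+\frac{\sqrt\tau}{\Lambda+\log\tau}\qquad(\tau\ge1).$$
This gives the size and position of the minimum. It also gives $\mathcal R<1$ for $\tau_0\le\tau\le c\Lambda^2$, with suitable absolute constants $\tau_0$ and $c$. For $\tau\ge c\Lambda^2$, Result 2 applies uniformly, and
$$\mathcal R=(1+o(1))\,\frac{C_*}\nu\,\frac{\sqrt\tau}{\Lambda+\log\tau}.$$
The main term increases with $\tau$, and at $\tau=K\Lambda^2$ it tends to $\sqrt{K/K_c}$. This proves Result 3. The same formula shows that $I_\tau/D^E(D,0)\to\infty$ as $\tau\to\infty$.

In conclusion, the order of the effective diffusivity of the BC flow has been determined for every strength and every correlation time of the noise. The destructive interference found perturbatively in [1] is here a leading-order effect, and its strength is unbounded as $D\to0$. Unlike in the parallel model, it ends at a sharp threshold, $\tau\simeq K_c\log^2(1/D)$, because the slow noise opens channels between the cells. The results also prove the non-monotonic behavior observed in [5] and correct the large-$\tau$ law proposed there. We have not found $C_*$ in closed form, nor the exact prefactor for $\tau=O(\log(1/D))$, and our bounds do not decide the sign of $I_\tau$ for $\tau<\tau_0$.
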